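# A short proof of Pocchiola's theorem on 2-nondegenerate hypersurfaces in ℂ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pocchiola attached two explicit invariants $W$ and $J$ to a 2-nondegenerate hypersurface of Levi rank one in $\mathbb C^3$. If one of them is nonzero, the equivalence problem reduces to a five-dimensional $\{e\}$-structure. If both vanish identically, the hypersurface is locally equivalent to the tube over the light cone. We give a short, self-contained proof by hand, in the original class $C^8$ and including the explicit formulas. It works on the hypersurface itself and follows a single 2-form through four changes of coframe.

## 1. The theorem

Let $M\subset\mathbb C^3$ be a 2-nondegenerate $C^8$ real hypersurface whose Levi form has constant rank one. Write it locally as $u=F(z_1,z_2,\bar z_1,\bar z_2,v)$. The fields
$$L_j=\partial_{z_j}-\frac{iF_{z_j}}{1+iF_v}\,\partial_v\qquad(j=1,2)$$
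span $T^{1,0}M$. Number them so that $L=L_1$ is not in the Levi kernel, and let $K=kL+L_2$ span that kernel. The field $S=[\bar L,L]$, which is $i\mathcal T$ in [P], is a nonzero multiple of $\partial_v$. Define $P$ by $[L,S]=PS$.

A prime denotes the derivative along $\bar L$. The function $a=k'$ vanishes nowhere, by 2-nondegeneracy. With $s=a'/a$ and $p=\bar P$, Pocchiola's invariants are
$$
\begin{aligned}
W&=\frac{2La+Sk-Ks}{3a}+\frac23\,\bar s,\\
\bar J&=\frac{a'''-(5s+p)a''}{6a}+\frac{(s+2p)p'-p''}{6}+\frac{20}{27}s^3+\frac5{18}s^2p-\frac19sp^2-\frac2{27}p^3 .
\end{aligned}\tag{1}
$$
In suitable linear coordinates, the tube over the future light cone is
$$\mathcal C=\{Z\in \operatorname{Sym}_2(\mathbb C):\ \det\operatorname{Im}Z=0,\ \operatorname{tr}\operatorname{Im}Z>0\}.$$

**Theorem** (Pocchiola [P, Theorem 1]). *The zero sets of $W$ and $J$ are CR invariant, and the following hold.*

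**(a)** *The set $\{W\ne0\}$ carries a canonical $C^1$ coframe. So does the three-sheeted cover of $\{J\neq0\}$ given by the choice of $J^{1/3}$. In either case, a local $C^2$ diffeomorphism between two such five-manifolds is CR if and only if it matches the coframes.*

**(b)** *$W$ and $J$ vanish identically if and only if $M$ is locally CR diffeomorphic to $\mathcal C$. The diffeomorphism constructed extends to a biholomorphism of a full neighbourhood if $M$ is real analytic, and of a one-sided neighbourhood in general.*

The genericity hypothesis of [P] is not needed. The cube root in (a) also occurs in [P]. The words "locally biholomorphic" in [P] must be read as in (b) when $M$ is not real analytic. Section 7 shows that both qualifications are unavoidable.

### Earlier work

The proof in [P], published as [MP], takes four rounds of Cartan's absorption and normalization, followed by two prolongations. It relies on computer algebra. Foo and Merker [FM] carried out the calculations by hand, and about fifty pages are needed there to reach $W$ and $J$ (see [M, §3]). These are the only proofs I know of the full statement with the formulas (1).

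Isaev–Zaitsev [IZ] and Medori–Spiro [MS] constructed parallelisms on ten-dimensional bundles, whose curvature vanishes exactly for the model. Gregorovič [G] showed by parabolic geometry that there are two fundamental invariants. Normal forms for real-analytic $M$ are due to Kolář–Kossovskiy [KK] and Foo–Merker–Ta [FMT]. The flatness criterion of [KK] is deduced from Pocchiola's theorem.

### What is new

The contribution is the proof, which makes three simplifications.

1. **One substitution does the normalization.** The single formula (4) below gives existence and uniqueness of the normalization. Evaluated on three pairs of vector fields, it also gives the invariants, in a shorter form:
$$
\begin{gathered}
W=P+2\bar b+\frac{\bar LLk-Kb}{a},\qquad \bar J=h'-2(p+b)h,\\
\text{where}\quad b=\tfrac13(s-p),\qquad h=\tfrac12(b'-pb)-b^2 .
\end{gathered}\tag{2}
$$
2. **The expressions (1) are never differentiated.** The identities that [P] obtains by expanding derivatives of $k$ and $P$ all come from one short argument with $d^2=0$ (Lemma 3). This includes the reality condition of [P, §9].
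3. **There is no prolongation.** In the flat case, a $4\times4$ linear system on $M$ gives the map to $\mathcal C$ directly.

Several ingredients are borrowed. The model structure equations appear in [IZ] and [P]. Moves I and II below make up Pocchiola's group $G_4$, and the substitutions in moves III and IV appear in [IZ]. The use of $d^2=0$ goes back to Cartan. For the para-CR analogue, relations of this kind and an $\mathfrak{sp}(4)$-valued connection appear in [MN].

No result of these papers is used. We need only the Frobenius theorem and, to pass from CR maps to holomorphic maps, two classical extension theorems stated in §6.

## 2. Systems and four moves

Everything is local, and **wedge signs are omitted**.

A *system* consists of complex 1-forms $\theta,\kappa,\zeta$ of class $C^1$ and continuous complex 1-forms $\alpha,\beta$. We write $\tau=\alpha+\bar\alpha$ and $\nu=\alpha-\bar\alpha$. We require that $\theta,\kappa,\zeta$ be a basis of the annihilator of $T^{0,1}M$, that $\bar\theta=-\theta$, and that the first two of the following equations hold:
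$$
\begin{aligned}
d\theta&=\tau\theta+\kappa\bar\kappa,\\
d\kappa&=\beta\theta+\alpha\kappa+\zeta\bar\kappa,\\
d\zeta&=\beta\kappa+\nu\zeta+\Omega .
\end{aligned}\tag{3}
$$
The third equation defines the *torsion* $\Omega$.

Square brackets, as in $\alpha[\zeta]$ or $\Omega[\bar\kappa\zeta]$, denote coefficients in the coframe $\theta,\kappa,\zeta,\bar\kappa,\bar\zeta$. For any form $\eta$, put $D\eta=d\eta-\nu\eta$. Thus
$$D\theta=2\bar\alpha\theta+\kappa\bar\kappa,\qquad D\kappa=\beta\theta+\bar\alpha\kappa+\zeta\bar\kappa .$$

**Lemma 1.** *Systems of class $C^5$ exist.*

*Proof.* The Levi form has rank one. So the annihilator has a $C^6$ basis $\theta,\kappa,\zeta_0$ with $\bar\theta=-\theta$ and $d\theta=\tau_0\theta+\kappa\bar\kappa$, where $\tau_0$ is real. By integrability of $T^{0,1}M$ we can write
$$d\kappa=\beta\theta+\gamma\kappa+\zeta_0(a\bar\kappa+g\bar\zeta_0).$$
Here $a\ne0$ is the condition of 2-nondegeneracy. Modulo $\theta$,
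$$0=d^2\theta\equiv(\gamma+\bar\gamma-\tau_0)\kappa\bar\kappa+\zeta_0\bar\zeta_0(g\bar\kappa+\bar g\kappa).$$
Hence $g=0$, and $\tau_0\equiv\gamma+\bar\gamma+f\kappa+\bar f\bar\kappa$ for some function $f$. Take $\zeta=a\zeta_0$ and $\alpha=\gamma+f\kappa$. ∎

Each of the following moves turns a system into a new one, marked by the subscript 1. Forms not listed are unchanged. The parameters are complex functions: $c\neq0,e,x,y$ are $C^1$, and $t,r$ are continuous.

**Move I.** Put
$$\theta_1=|c|^2\theta,\quad \kappa_1=c\kappa,\quad \zeta_1=(c/\bar c)\zeta,\quad \alpha_1=\alpha+dc/c,\quad \beta_1=\beta/\bar c.$$
Then $\Omega_1=(c/\bar c)\Omega$.

**Move II.** With $\beta_*=\beta+de+e\bar\alpha+\frac12e^2\bar\kappa$, put
$$\kappa_1=\kappa+e\theta,\quad \zeta_1=\zeta+e\kappa+\tfrac12e^2\theta,\quad \alpha_1=\alpha+\bar e\kappa_1,\quad \beta_1=\beta_*+\bar e\zeta_1 .$$
Then $\Omega_1=\Omega-|e|^2\theta\zeta_1$.

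**Move III.** Put
$$\zeta_1=\zeta+x\kappa+y\theta,\quad \alpha_1=\alpha+x\bar\kappa-\bar x\kappa,\quad \beta_1=\beta+y\bar\kappa.$$
Then
$$\Omega_1=\Omega+x\zeta\bar\kappa+2(\bar x\kappa-x\bar\kappa)\zeta_1+(dx+x\bar\alpha-2y\bar\kappa)\kappa+(dy+2y\bar\alpha+x\beta)\theta .\tag{4}$$

**Move IV.** Put $\alpha_1=\alpha+t\theta$ and $\beta_1=\beta+t\kappa+r\theta$. Then $\Omega_1=\Omega-r\theta\kappa-(t+\bar t)\theta\zeta$.

*Verification.* Moves I and IV are immediate. In move III the added terms cancel in the first two equations of (3), and (4) is the expansion of
$$\Omega_1-\Omega=D(x\kappa+y\theta)-y\bar\kappa\kappa-(\nu_1-\nu)\zeta_1.$$
In move II, the equation for $d\theta$ follows from $\kappa_1\bar\kappa_1=\kappa\bar\kappa-(\bar e\kappa+e\bar\kappa)\theta$. Next, (3) gives
$$
\begin{aligned}
d\kappa_1&=\beta_*\theta+\alpha\kappa_1+\zeta_1\bar\kappa,\\
d\zeta_1&=(\beta+de)\kappa_1+\alpha\zeta_1-\bar\alpha(\zeta-\tfrac12e^2\theta)+(e\zeta+\tfrac12e^2\kappa)\bar\kappa+\Omega\\
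&=\beta_*\kappa_1+(\nu-e\bar\kappa)\zeta_1+\Omega .
\end{aligned}
$$
The last step uses $\zeta-\frac12e^2\theta=\zeta_1-e\kappa_1$ and $e\zeta+\frac12e^2\kappa=e\zeta_1-\frac12e^2\kappa_1$. Now substitute $\bar\kappa=\bar\kappa_1+\bar e\theta$. ∎

**Lemma 2.** *Any system is carried to any other by moves I, II, III, IV, in this order.*

*Proof.* We have $\theta_1=\lambda\theta$ with $\lambda$ real, so $\kappa_1\bar\kappa_1\equiv\lambda\kappa\bar\kappa \pmod\theta$. Hence $\kappa_1\equiv c\kappa\pmod\theta$ with $|c|^2=\lambda$. After moves I and II we may assume $\theta_1=\theta$ and $\kappa_1=\kappa$.

The equation for $d\kappa$ now gives $\zeta_1\equiv\zeta \pmod{\theta,\kappa}$, so after move III the coframes agree. Then, modulo $\theta$, the form $\alpha_1-\alpha$ is a multiple of $\kappa$ by the second equation of (3), and is imaginary by the first. So $\alpha_1-\alpha=t\theta$. The second equation gives $\beta_1-\beta=t\kappa+r\theta$. ∎

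## 3. Normal systems

For a $C^2$ system, applying $d$ to (3) gives
$$
\begin{aligned}
0&=d\tau\,\theta+\beta\theta\bar\kappa+\kappa\bar\beta\theta,\\
0&=d\beta\,\theta-\beta(\tau\theta+\kappa\bar\kappa)+d\alpha\,\kappa-\alpha(\beta\theta+\zeta\bar\kappa)\\
&\qquad+(\beta\kappa+\nu\zeta+\Omega)\bar\kappa-\zeta(-\bar\beta\theta+\bar\alpha\bar\kappa+\bar\zeta\kappa),\\
0&=d\beta\,\kappa-\beta(\alpha\kappa+\zeta\bar\kappa)+d\nu\,\zeta-\nu\beta\kappa+D\Omega .
\end{aligned}
$$
In terms of
$$\Phi=d\alpha-\zeta\bar\zeta+\kappa\bar\beta,\qquad \Psi=d\beta-\beta\bar\alpha+\zeta\bar\beta,$$
these are the Bianchi identities
$$(\Phi+\bar\Phi)\theta=0,\tag{B1}$$
$$\Psi\theta+\Phi\kappa+\Omega\bar\kappa=0,\tag{B2}$$
$$\Psi\kappa+(\Phi-\bar\Phi)\zeta+D\Omega=0.\tag{B3}$$

Integrability gives $\Omega[\bar\kappa\bar\zeta]=0$, and (B2) gives $\Omega[\zeta\bar\zeta]=0$. So there is a function $b$ with
$$\Omega\equiv3b\,\bar\kappa\zeta\pmod{\theta,\kappa}.$$

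Call a system *normal* if $\Omega[\bar\kappa\zeta]=\Omega[\bar\kappa\kappa]=0$.

*Whenever the last congruence holds, exactly one move III makes the system normal.* Indeed, (4) gives $\Omega_1\equiv3(b-x)\bar\kappa\zeta_1 \pmod{\theta,\kappa}$, so the first condition means $x=b$. Modulo $\theta$, the new coframe does not involve $y$, and $y$ enters (4) only through $-2y\bar\kappa\kappa$. So the second condition determines $y$.

Starting from Lemma 1 we get $x\in C^4$ and $y\in C^3$. Hence normal systems of class $C^3$ exist.

In the next lemma, $W$ and $J$ are names for two coefficients. Section 4 identifies them with (1).

**Lemma 3.** *The torsion of a normal $C^2$ system has the form*
$$\Omega=W\kappa\zeta+\bar J\,\bar\kappa\theta+\theta(r\kappa+R\zeta).\tag{5}$$
*Its coefficients satisfy*
$$(dW+W\alpha)[\bar\zeta]=-2\bar W,\qquad (dJ+3J\alpha)[\zeta]=0.\tag{6}$$
*If $W$ vanishes identically, then $R$ is real.*

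*Proof.* Four coefficients of $\Omega$ are known to vanish. So $\Omega=\sigma\kappa+\theta\xi$, with
$$\sigma=-W\zeta+V\bar\zeta,\qquad \xi=r\kappa+R\zeta-\bar J\bar\kappa+U\bar\zeta .$$
Identity (B2) reads $(\Psi+\xi\bar\kappa)\theta+(\Phi-\sigma\bar\kappa)\kappa=0$. Hence
$$\Phi\equiv\sigma\bar\kappa,\qquad\Psi\equiv-\xi\bar\kappa\pmod{\theta,\kappa}.\tag{7}$$
By (B1), $\bar\Phi\equiv-\Phi\pmod\theta$. So (B3) becomes
$$2\Phi\zeta+(d\sigma+\bar\alpha\sigma)\kappa-\sigma\zeta\bar\kappa+2\xi\kappa\bar\kappa\equiv0\pmod\theta .$$
Reducing also modulo $\kappa$ and using (7) gives $-3\sigma\zeta\bar\kappa\equiv0$, so $V=0$. With $\sigma=-W\zeta$, the same congruence reads
$$\big(2\Phi+(dW+W\alpha)\kappa+2R\kappa\bar\kappa\big)\zeta+2U\bar\zeta\kappa\bar\kappa\equiv0\pmod\theta .$$
Thus $U=0$, which proves (5), and
$$2\Phi\equiv-(dW+W\alpha)\kappa-2R\kappa\bar\kappa\pmod{\theta,\zeta}.\tag{8}$$

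By (7), $\Phi[\zeta\bar\kappa]=-W$. By (B1) it follows that $\Phi[\bar\zeta\kappa]=\bar W$, and (8) gives the first identity in (6). Identity (B1) also says that $\Phi[\kappa\bar\kappa]$ is real. If $W$ vanishes identically, this coefficient is $-R$, by (8).

Finally, work modulo $\kappa,\zeta$. There $\theta\,d\kappa\equiv\theta\,d\zeta\equiv0$, so (B3) and (5) give
$$0\equiv D\Omega\equiv D(\bar J\bar\kappa\theta)\equiv(d\bar J+3\bar J\bar\alpha)\bar\kappa\theta .$$
This is the conjugate of the second identity in (6). ∎

**Lemma 4.** *Fix a normal $C^3$ system. The normal systems are exactly those obtained from it by moves I, II, IV, in this order. All have torsion of the form (5), with*
$$W_1=W/c,\qquad J_1=J/c^3.$$

*Proof.* Move I preserves the form (5) and rescales $W$ and $J$ as stated. Moves II and IV preserve the span of $\theta\kappa$ and $\theta\zeta$. They change $\Omega$, $\kappa\zeta$ and $\bar\kappa\theta$ only by elements of that span, so they preserve (5), $W$ and $J$.

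Thus these three moves give normal systems. Conversely, if the target system in Lemma 2 is normal, then its move III is trivial, by the uniqueness proved above. ∎

A $C^2$ CR diffeomorphism pulls normal systems back to normal systems. So the zero sets of $W$ and $J$ are CR invariant.

## 4. The coefficients are Pocchiola's invariants

In Lemma 1, use the coframe dual to $S,L,K,\bar L,\bar K$. Then $\kappa=dz_1-k\,dz_2$ and $\zeta_0=dz_2$. Since $d\kappa=dz_2\,dk$ and $d\theta(L,S)=-P$, we obtain $a=\bar Lk$ and the system
$$\zeta=a\,dz_2,\qquad\alpha=(Lk)\,dz_2-P\kappa,\qquad\beta=(Sk)\,dz_2 .$$
Its torsion is
$$\Omega=\Big(\frac{da}a-\nu+\frac{Sk}a\,\kappa\Big)\zeta .$$
Hence $3b=\Omega[\bar\kappa\zeta]=s-p$, and $\Omega(L,K)=La+aP+Sk=aP+\bar LLk$.

Apply the normalizing move III, in which $x=b$. Evaluate the new torsion on three pairs of vector fields, using (5) on the left and (4) on the right:
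$$
\begin{aligned}
(\bar L,L):&&0&=b'-pb-2b^2-2y,\\
(\bar L,S):&&\bar J&=y'-2(p+b)y,\\
(L,K):&&aW&=aP+\bar LLk+2a\bar b-Kb .
\end{aligned}
$$
So $y=h$, and these are the formulas (2).

It remains to match (2) with (1). Substituting first for $h$ and then for $b$ gives
$$
\begin{aligned}
\bar J&=\tfrac12b''-\tfrac32(p+2b)b'-\tfrac12p'b+b(p+b)(p+2b)\\
&=\tfrac16\big(s''-p''-(2s+p)s'+(s+2p)p'\big)+\tfrac1{27}(2s^3+3s^2p-3sp^2-2p^3).
\end{aligned}
$$
This agrees with (1), because $a''/a=s'+s^2$ and $a'''/a=s''+3ss'+s^3$.

For $W$, note that (B1) gives $d\tau(K,\bar L)=Sk$. Since $[K,\bar L]=-aL$, this says $Kp=-aP-\bar LLk-Sk$. Therefore
$$3aW=aP+2a\bar s+3\bar LLk-Ks+Kp=2a\bar s+2La+Sk-Ks,$$
which agrees with (1).

## 5. Proof of (a)

Start from a normal $C^3$ system. By Lemma 4, it suffices to fix $c$ and $e$ by invariant conditions. Move IV changes neither the coframe nor $\alpha$ modulo $\theta$. Under move II,
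$$\alpha_1[\kappa_1]=\alpha[\kappa]+\bar e-e\,\alpha[\zeta],\qquad \alpha_1[\bar\kappa_1]=\alpha[\bar\kappa]-\bar e\,\alpha[\bar\zeta].\tag{9}$$

**Where $W\neq0$.** The condition $W_1=1$ forces $c=W$. After this move I, (6) says that $\alpha[\bar\zeta]=-2$. By (9), exactly one $e$ gives $\alpha_1[\bar\kappa_1]=0$. So exactly one coframe belongs to a normal system with
$$W=1,\qquad\alpha[\bar\kappa]=0 .$$

**Where $J\ne0$.** The condition $J_1=1$ forces $c^3=J$. After this move I, (6) says that $\alpha[\zeta]=0$. By (9), exactly one $e$ gives $\alpha_1[\kappa_1]=0$. So exactly three coframes belong to normal systems with
$$J=1,\qquad\alpha[\kappa]=0 .$$
They are $(\theta,\varepsilon\kappa,\varepsilon^2\zeta)$ with $\varepsilon^3=1$, and they define a single coframe on the three-sheeted cover.

In both cases $c\in C^2$ and $e\in C^1$, so the coframes are $C^1$. By uniqueness, the local constructions patch together and are preserved by CR diffeomorphisms. Conversely, a diffeomorphism that matches the coframes is CR, because $T^{0,1}M$ is the common kernel of $\theta,\kappa,\zeta$. The required $\{e\}$-structure consists of $i\theta$ and the real and imaginary parts of $\kappa$ and $\zeta$. ∎

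## 6. Proof of (b)

In suitable linear coordinates near any of its points, $\mathcal C$ is the graph $u=x_1^2/x_2$, where $x_j=\operatorname{Re}z_j$. Here $k=x_1/x_2$, $a=Lk=1/(2x_2)$ and $P=b=0$. So $W=J=0$ by (2). By Lemma 4, the same holds on any $M$ locally CR diffeomorphic to $\mathcal C$.

Conversely, suppose that $W$ and $J$ vanish identically, and take a normal $C^3$ system. By Lemma 3, $R$ is real. So move IV, with $t=R/2$ and $r$ as in (5), achieves
$$\Omega=0.$$
The coframe is still $C^3$, and $\alpha,\beta$ are $C^2$.

### Step 1. The remaining structure equations

By (7), (8) and (B1), $\Phi$ vanishes modulo each of the pairs $(\theta,\kappa)$, $(\theta,\zeta)$ and $(\theta,\bar\kappa)$. A 2-form divisible by three independent 1-forms is zero, so $\Phi=\psi\theta$ for some 1-form $\psi$.

Now (B2) gives $\Psi=\psi\kappa+\chi\theta$ for some 1-form $\chi$, and (B3) becomes
$$\chi\theta\kappa+(\psi+\bar\psi)\theta\zeta=0 .$$
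So $\psi+\bar\psi$ lies in the span of $\theta,\kappa,\zeta$. Being real, it is a multiple of $\theta$. Then $\chi\theta\kappa=0$, so we can remove $\chi\theta$ by adding a multiple of $\theta$ to $\psi$. We obtain a $C^1$ form $\psi$ with
$$d\alpha=\zeta\bar\zeta-\kappa\bar\beta+\psi\theta,\qquad d\beta=\beta\bar\alpha-\zeta\bar\beta+\psi\kappa .\tag{10}$$

Apply $d$ to these two equations:
$$
\begin{aligned}
0={}&(\beta\kappa+\nu\zeta)\bar\zeta-\zeta(\bar\beta\bar\kappa-\nu\bar\zeta)-(\beta\theta+\alpha\kappa+\zeta\bar\kappa)\bar\beta\\
&+\kappa(\bar\beta\alpha-\bar\zeta\beta+\bar\psi\bar\kappa)+d\psi\,\theta-\psi(\tau\theta+\kappa\bar\kappa),\\[2pt]
0={}&(\psi\kappa-\zeta\bar\beta)\bar\alpha-\beta(\bar\zeta\zeta-\bar\psi\theta)-(\beta\kappa+\nu\zeta)\bar\beta\\
&+\zeta(\bar\beta\alpha-\bar\zeta\beta+\bar\psi\bar\kappa)+d\psi\,\kappa-\psi(\beta\theta+\alpha\kappa+\zeta\bar\kappa).
\end{aligned}
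$$
With $\Xi=d\psi+\beta\bar\beta-\psi\tau$, they reduce to
$$\Xi\theta=(\psi+\bar\psi)\kappa\bar\kappa,\qquad \Xi\kappa=(\psi+\bar\psi)(\beta\theta+\zeta\bar\kappa).$$
Multiply the second by $\kappa$. Since $\psi+\bar\psi$ is a multiple of $\theta$, this gives $\psi+\bar\psi=0$. So $\Xi$ is imaginary and divisible by $\theta$ and $\kappa$. It is then also divisible by $\bar\kappa$, and hence $\Xi=0$.

### Step 2. A linear system

Put
$$
\omega=\begin{pmatrix}
\tau/2&-\bar\kappa&2\theta&\kappa\\
\beta/2&\nu/2&\kappa&\zeta\\
-\psi/2&-\bar\beta/2&-\tau/2&-\beta/2\\
-\bar\beta/2&\bar\zeta&\bar\kappa&-\nu/2
\end{pmatrix},\qquad
Q=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix}.
$$
Then $\omega Q+Q\omega^{\mathsf T}=0$. Moreover $d\omega=\omega\omega$, entry by entry:

- the entries $(1,3),(1,4),(2,4)$ are (3) with $\Omega=0$;
- the entries $(1,1),(2,2)$ are the real and imaginary parts of the first equation in (10);
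- the entry $(2,1)$ is the second equation in (10), and $(3,1)$ is $\Xi=0$;
- the other entries repeat these equations or their conjugates.

Fix $o\in M$. Since $\omega$ is $C^1$, the Frobenius theorem gives a unique $C^2$ matrix function $G$ near $o$ with
$$dG=\omega G,\qquad G(o)=\begin{pmatrix}0&0&i&0\\0&i&0&1\\-2&0&0&0\\0&-i&0&1\end{pmatrix}.$$
Uniqueness for linear systems has two consequences.

First, $GQG^{\mathsf T}=2iQ$. Indeed, both sides solve $dN=\omega N+N\omega^{\mathsf T}$, and they agree at $o$.

Second, the first row of $G$ is imaginary. Indeed, the substitution $(g_1,g_2,g_3,g_4)\mapsto(-\bar g_1,\bar g_4,\bar g_3,\bar g_2)$ on the rows preserves both the equation and the initial value.

### Step 3. The map to the cone

Write the first two rows of $G$ as $(X\ \ Y)$, with $2\times2$ blocks. Near $o$, define
$$Z=Y^{-1}X,\qquad\text{so that}\qquad Z(o)=\operatorname{diag}(0,i).$$
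The upper left block of $GQG^{\mathsf T}=2iQ$ is $Y(Z-Z^{\mathsf T})Y^{\mathsf T}=0$, so $Z$ is symmetric.

The first row of $G$ is $(\eta Z,\eta)$, where $\eta\neq0$ is the first row of $Y$. As this row is imaginary, $\eta\operatorname{Im}Z=0$. So $\det\operatorname{Im}Z=0$, and $Z$ maps a neighbourhood of $o$ into $\mathcal C$.

Finally, the upper left block of $dG\,QG^{\mathsf T}=2i\,\omega Q$ is
$$Y\,dZ\,Y^{\mathsf T}=-2i\begin{pmatrix}2\theta&\kappa\\ \kappa&\zeta\end{pmatrix}.\tag{11}$$
Thus $dZ_{11},dZ_{12},dZ_{22}$ form a basis of the annihilator of $T^{0,1}M$. So $Z$ is a CR immersion of $M$ into the five-manifold $\mathcal C$, and hence a local CR diffeomorphism.

### Step 4. Holomorphic extension

The first two rows of $\omega$ are $C^2$, so $Y$ is $C^3$, and $Z$ is $C^4$ by (11). If $M$ is $C^\infty$ or real analytic, then so is $Z$. We use two classical facts.

- A real-analytic CR function on a real-analytic hypersurface extends holomorphically to a neighbourhood (Severi).
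- Near a point of a $C^4$ hypersurface where the Levi form is nonzero, all $C^4$ CR functions extend holomorphically to one fixed side, and the extensions are $C^1$ up to the hypersurface (Lewy; see [H, Theorem 2.6.13]).

In either case, the extension of $Z$ has nonzero Jacobian at $o$, by (11). So it is biholomorphic on a small full or one-sided neighbourhood, respectively. ∎

**Remark.** The embedding of $M$ was used only in §4 and in Step 4. So part (a) and the CR statement in (b) also hold for abstract CR structures of class $C^7$, with $W$ and $J$ defined by (5).

## 7. The two qualifications are necessary

These examples are not part of the proof.

**A smooth flat hypersurface need not be biholomorphic to $\mathcal C$.** The function $\varphi(\lambda)=\exp\big(-(-i\lambda)^{-1/2}\big)$ is holomorphic for $\operatorname{Im}\lambda>0$ and smooth up to the real axis. It vanishes to infinite order at $0$. Since $\operatorname{Im}Z_{11}\ge0$ on $\mathcal C$, the map
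$$Z\mapsto Z+\operatorname{diag}(\varphi(Z_{11}),0)$$
is a CR diffeomorphism from a neighbourhood of $Z_0=\operatorname{diag}(0,i)$ in $\mathcal C$ onto a $C^\infty$ hypersurface $M$. So $W=J=0$ on $M$.

On $M$, the function $\det\operatorname{Im}Z$ vanishes to infinite order at $Z_0$. For real $\lambda$, its value at the image of $\operatorname{diag}(\lambda,i)$ is $\operatorname{Im}\varphi(\lambda)$, which is not identically zero near $0$. So $M$ is not real analytic at $Z_0$, and no biholomorphism of a full neighbourhood takes it into $\mathcal C$.

**The cube root cannot be chosen canonically.** Let $g(t)=t^2/2+t^5$. Near $z=0$, define $t$ implicitly by $\bar t=z_1+z_2g_t(t)$, and put
$$F=2\operatorname{Re}\big(z_1t+z_2g(t)\big)-|t|^2 .$$
Then $F_{z_1}=t$ and $F_{z_2}=g(t)$. So the hypersurface $u=F$ has Levi rank one, with $k=-g_t(t)$.

On $z_2=0$ we have $t=\bar z_1$, $P=0$ and $a=-1-20\bar z_1^3$. So the hypersurface is 2-nondegenerate near $0$, and $J(0)=20$ by (1). For $\varepsilon=e^{2\pi i/3}$, it is invariant under $(z_1,z_2)\mapsto(\varepsilon z_1,\varepsilon^2z_2)$. This automorphism fixes $0$ and its differential there is not the identity. It therefore preserves no coframe near $0$.
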